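\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\oW}{\overline{\mathcal{W}}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\unu}{\underline{\nu}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\ord}{ord}

\title{Affine Grassmannian slices and smooth Coulomb branches as flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
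\begin{document}
\maketitle

\begin{abstract}
Affine Grassmannian slices are the transverse slices between spherical Schubert varieties. They are also Coulomb branches of quiver gauge theories of finite type. We show that Hankel determinants of monopole operators generate algebraic actions of the additive group. In every Lie type, the orbits of the resulting group on a slice are exactly the symplectic leaves. More generally, a generalized slice, or a smooth Coulomb branch of any quiver without loops, is flexible if and only if its invertible functions are constant. In that case its Poisson automorphisms act infinitely transitively on the smooth locus, and every smooth point has Darboux coordinates on a Zariski neighbourhood. Two appendices contain the criteria for infinite transitivity and for smoothness that we need.
\end{abstract}

\section{Introduction}

Coulomb branches of gauge theories were defined as affine Poisson varieties in \cite{BFN18}. For Dynkin quivers they are the generalized affine Grassmannian slices $\oW^\lambda_\mu$ (\cite{BFN19,NW23}), which for dominant $\mu$ are the slices studied in \cite{KWWY14}. For cyclic quivers they are Cherkis bow varieties (\cite{NT17}). The simplest examples are the nilpotent orbit closures of type $A$, whose symplectic leaves are orbits of an algebraic group. On a general slice the evident symmetry group is only a torus. We ask whether the leaves are nevertheless orbits of a group of algebraic Poisson automorphisms.

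For quiver varieties this transitivity problem goes back to Berest and Wilson \cite{BW00}, who solved it for Calogero--Moser spaces. Infinitesimal transitivity on smooth affine quiver varieties was proved in \cite{Gi01,BL02}. Transitivity is known for deformed rank two instanton spaces \cite{BP11} and for cyclic Calogero--Moser spaces \cite{CEET22}. Infinite transitivity on Calogero--Moser spaces was conjectured in \cite{BEE16} and proved in \cite{Ku20}. These arguments use automorphisms of path algebras, which are not available for a general Coulomb branch. To our knowledge the problem for affine Grassmannian slices has remained open.

Recall that an affine variety is \defn{flexible} if the tangent space at each smooth point is spanned by velocity vectors of $\Ga$-actions \cite{AFKKZ13}. Our main results are as follows.

\begin{theorem}\label{main1} (See Theorem~\ref{slices} and Corollary~\ref{dominant}.)
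Let $G$ be a semisimple group and let $\mu\leq\lambda$ be dominant coweights. There are $\dim\oW^\lambda_\mu$ explicit Hamiltonian $\Ga$-actions on $\oW^\lambda_\mu$ such that the orbits of the group they generate are exactly the symplectic leaves.
\end{theorem}

\begin{theorem}\label{main2} (See Theorem~\ref{flexible} and Corollary~\ref{consequences}.)
Let $\M$ be a generalized affine Grassmannian slice, or a smooth Coulomb branch of a quiver without loops, with any masses. Then $\M$ is flexible if and only if every invertible regular function on $\M$ is constant. In that case the algebraic Poisson automorphisms of $\M$ act $m$-transitively on the smooth locus for every $m$.
\end{theorem}

The Hamiltonians are the Hankel determinants of two rational functions attached to each vertex. Those of size one give the $\Ga$-actions of Kamnitzer, Pham and Weekes \cite{KPW22}. In \S~\ref{onevertex} we recall the Toda coordinates on a space of rational functions, which come from repeated symplectic reduction by $\Ga$. In \S~\ref{actions} we use them to show that all the Hankel determinants have algebraic flows.

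In \S~\ref{orbits} we study a subvariety stable under these flows. The largest Hankel determinant that does not vanish on it translates some roots of a polynomial and fixes the others. The roots that cannot be moved satisfy a dominance condition, and this forces a singularity. For singular Coulomb branches of non-Dynkin quivers our result is weaker: we obtain an open orbit, but we do not prove that it is the whole smooth locus.

\section{Definition of Coulomb Branches}\label{definition}

We work over $\C$. Both families of varieties will be described in the coordinates of Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO05}.

A \defn{datum} consists of a finite ordered set $I$ together with
\begin{itemize}
\item integers $d_i>0$ and $v_i\geq0$ for $i\in I$;
\item monic polynomials $p_i(t)$, of degree $\ell_i$;
\item monic polynomials $q_{ij}(t)$ for $i\neq j$, of degree $n_{ij}$, such that $q_{ij}(t)^{d_j}=\pm q_{ji}(-t)^{d_i}$.
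\end{itemize}
Put $n=\sum_i v_i$. The \defn{support} is the graph on $\{i:v_i>0\}$ in which $i$ and $j$ are joined when $n_{ij}>0$. The datum is \defn{framed} if every connected component of the support contains a vertex with $\ell_i>0$.

Let $K$ be the field of rational functions in variables $w_{i,a},y_{i,a}$, where $i\in I$ and $1\leq a\leq v_i$. Give it the Poisson bracket with $\{y_{i,a},w_{i,a}\}=d_iy_{i,a}$ in which all other pairs of variables commute. The group $\mathfrak S=\prod_i\mathfrak S_{v_i}$ permutes the second indices. Set
\begin{gather*}
A_i(t)=\prod_a(t-w_{i,a}),\qquad P_i=P_i^+P_i^-,\\
P_i^+(t)=p_i(t)\prod_{j>i}\prod_bq_{ij}(t-w_{j,b}),\qquad
P_i^-(t)=\prod_{j<i}\prod_bq_{ij}(t-w_{j,b}),\\
e_{i,a}=\frac{P_i^+(w_{i,a})}{A_i'(w_{i,a})}\,y_{i,a},\qquad
f_{i,a}=\frac{P_i^-(w_{i,a})}{A_i'(w_{i,a})}\,y_{i,a}^{-1}.
\end{gather*}
The polynomial $P_i$ does not involve the variables $w_{i,a}$ of its own vertex. This reflects the absence of loops. We have
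\begin{equation}\label{rel1}
\{e_{i,a},w_{i,a}\}=d_ie_{i,a},\quad \{f_{i,a},w_{i,a}\}=-d_if_{i,a},\quad
e_{i,a}f_{i,a}=\frac{P_i(w_{i,a})}{A_i'(w_{i,a})^2}.
\end{equation}
For $(i,a)\neq(j,b)$, logarithmic differentiation gives
\begin{gather}
\{e_{i,a},w_{j,b}\}=\{f_{i,a},w_{j,b}\}=\{e_{i,a},f_{j,b}\}=0,\label{rel2}\\
\frac{\{e_{i,a},e_{j,b}\}}{e_{i,a}e_{j,b}}=-\frac{\{f_{i,a},f_{j,b}\}}{f_{i,a}f_{j,b}}=
\begin{cases}2d_i/(w_{i,b}-w_{i,a}),&i=j,\\ d_j\,(q_{ij}'/q_{ij})(w_{i,a}-w_{j,b}),&i\neq j.\end{cases}\label{rel3}
\end{gather}
Define rational functions
\[E_i(t)=\sum_a\frac{e_{i,a}}{t-w_{i,a}}=\frac{B_i(t)}{A_i(t)},\qquad
F_i(t)=\sum_a\frac{f_{i,a}}{t-w_{i,a}}=\frac{C_i(t)}{A_i(t)}.\]
For $r\geq0$, let $E_i^{(r)}=\sum_ae_{i,a}w_{i,a}^r$ and $F_i^{(r)}=\sum_af_{i,a}w_{i,a}^r$ be their coefficients of $t^{-r-1}$. Put $\sigma_{i,m}=\sum_aw_{i,a}^m$. By \eqref{rel1},
\begin{equation}\label{BC}
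B_iC_i\equiv P_i\pmod{A_i}.
\end{equation}
The $\sigma_{i,m}$ and $E_i^{(r)}$ generate the same ring as the coefficients of $A_i$ and $B_i$. By Lagrange interpolation, $K$ is freely generated by the $w_{i,a}$ and the coefficients of the $B_i$. So the coefficients of all $A_i$ and $B_i$ generate the field $K^{\mathfrak S}$.

\subsection{Quiver gauge theories}

Take a quiver without loops on $I$, with dimension vector $(v_i)$, framing $(\ell_i)$, and complex masses attached to the edges and the framing. Its datum has $d_i=1$. The roots of $p_i$ are the framing masses at $i$, and the roots of $q_{ij}$ are, up to sign, the masses of the $n_{ij}$ edges between $i$ and $j$.

A set $S$ of pairs $(i,a)$ has \defn{type} $\beta$ if it contains $\beta_i$ pairs with first entry $i$. Put
\[c_S=\frac{\prod_{(i,a),(i,b)\in S,\ a<b}(w_{i,a}-w_{i,b})^2}{\prod_{(i,a),(j,b)\in S,\ i<j}q_{ij}(w_{i,a}-w_{j,b})},\quad
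e_S=c_S\prod_Se_{i,a},\quad f_S=c_S\prod_Sf_{i,a}.\]
The \defn{monopole operators} of type $\beta$ are the sums $\sum_S\phi_Se_S$ and $\sum_S\phi_Sf_S$ over all $S$ of type $\beta$, where $S\mapsto\phi_S\in\C[w]$ is $\mathfrak S$-equivariant.

\begin{proposition}[{\cite[\S\S5--6]{BFN18}, \cite[Appendix A]{BFN19}, \cite[\S3]{We19}}]\label{knownQ}
The Coulomb branch of this gauge theory is an irreducible affine Poisson variety of dimension $2n$. Its coordinate ring is the subalgebra of $K$ generated by the $\sigma_{i,m}$ and the monopole operators, with the bracket induced from $K$.
\end{proposition}

\subsection{Generalized slices}

Let $G$ be an adjoint semisimple group with maximal torus $T$ and opposite maximal unipotent subgroups $U,U_-$. Let $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, and choose $d_i$ with $d_ia_{ij}=d_ja_{ji}$. Write $\psi_i:U\to\C$ and $\psi_i^-:U_-\to\C$ for the simple root coordinates. For any coweight $\mu$, the scheme
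\[\W_\mu=U_1[[t^{-1}]]\cdot T_1[[t^{-1}]]t^\mu\cdot U_{-,1}[[t^{-1}]]\]
is Poisson \cite{FKPRW18}. The subscript $1$ means that the value at $t=\infty$ is the identity. We write its points as $g=uhu_-$.

Let $\ula=(\lambda_z)_{z\in\C}$ be a family of dominant coweights, almost all zero. A point $g\in G(\C(t))$ has \defn{type} $\nu$ at $z$ if $\nu$ is dominant and $g\in G[[t-z]](t-z)^\nu G[[t-z]]$. The \defn{generalized slice} $\oW^{\ula}_\mu$ consists of the rational $g\in\W_\mu$ whose type at every $z\in\C$ is at most $\lambda_z$. Prescribing the types exactly divides it into \defn{strata} $\W^{\unu}_\mu$.

The usual $\oW^\lambda_\mu$ is the case where $\lambda_z=0$ for $z\neq0$. To stay within the scope of the references, we allow other families $\ula$ only when $G$ is simply laced.

The slice is nonempty exactly when $\sum_z\lambda_z-\mu=\sum_iv_i\alpha_i^\vee$ with integers $v_i\geq0$. Its datum has
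\[p_i(t)=\prod_z(t-z)^{\langle\lambda_z,\alpha_i\rangle},\qquad q_{ij}(t)=t^{-a_{ji}}.\]

\begin{proposition}\label{knownS}
Suppose that $\oW^{\ula}_\mu$ is nonempty.
\begin{enumerate}
\item It is an irreducible affine Poisson subvariety of $\W_\mu$ of dimension $2n$, with smooth locus $\W^{\ula}_\mu$.
\item Its coordinate ring is the Poisson subalgebra of $K$ generated by the $\sigma_{i,m}$, $E_i^{(r)}$ and $F_i^{(r)}$. Here $\alpha_i(h)=P_i/A_i^2$, and $\psi_i(u)$, $\psi_i^-(u_-)$ are nonzero constant multiples of $E_i$, $F_i$.
\item View $u$ as a point of $(G/TU_-)[[t^{-1}]]$. The Hamiltonian flow of $E_j^{(0)}$ acts on $u$ through left multiplication by the root subgroup of $-\alpha_j$. The transposed statement holds for $F_j^{(0)}$ and $u_-$.
\end{enumerate}
\end{proposition}

For (1) and (2), see \cite[\S\S2--3 and Appendix B]{BFN19}, \cite[\S5]{FKPRW18} and \cite{NW23}. For the smooth locus, see also \cite{MW23,Zh20}. Part (3) describes the Hamiltonian action constructed in \cite{KPW22}, where our $E_j^{(0)}$ is called $E_j^{(1)}$.

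From now on $\M$ denotes a variety from Proposition~\ref{knownQ} or Proposition~\ref{knownS}. In both cases $\C(\M)=K^{\mathfrak S}$.

\begin{remark}\label{symmetry}
By \eqref{rel1}--\eqref{rel3}, fixing each $w_{i,a}$ and exchanging $e_{i,a}$ with $f_{i,a}$ gives an involution of $K$ that reverses the bracket. It preserves $\C[\M]$. So every statement about the $E_i$ has a counterpart for the $F_i$.
\end{remark}

\begin{lemma}\label{unit}
If the datum is not framed, then $\M$ has a nonconstant invertible function.
\end{lemma}
\begin{proof}
Let $J$ be a component of the support on which all $p_i=1$. For a quiver gauge theory, take $S=\{(i,a):i\in J\}$. Then $e_S$ and $f_S$ are monopole operators, and $e_Sf_S=\pm1$ by \eqref{rel1}.

For a slice, Proposition~\ref{knownS}(2) shows that $\C[\M]$ contains the coordinate ring of a slice $\oW^0_{-\beta}$, with $\beta\neq0$, for the group with Dynkin diagram $J$. That slice is the open zastava space of degree $\beta$. The equation of the boundary of the zastava space is a nonconstant invertible function on it \cite[\S4]{BF14}.
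\end{proof}

\section{Symplectic Structure at One Vertex}\label{onevertex}

In this section we fix a vertex with $v_i>0$ and drop the index $i$. The material is classical; see \cite{Mo75,AH88,FG00}. We include the calculations to fix the signs.

\begin{lemma}\label{brackets}
Let $[\,\cdot\,]_-$ denote a rational function minus its polynomial part. Then
\begin{gather}
\{E^{(r)},\sigma_m\}=d\,m\,E^{(r+m-1)},\label{Esigma}\\
\{E(s),E(t)\}=d\,\frac{(E(s)-E(t))^2}{s-t},\label{AH}\\
\{E(t),F^{(0)}\}=d\,\bigl[P(t)/A(t)^2\bigr]_-.\label{EF}
\end{gather}
\end{lemma}
\begin{proof}
The first formula follows from \eqref{rel1} and \eqref{rel2}. For functions $\phi,\psi$ of one variable, \eqref{rel1} and \eqref{rel3} give
\[\Bigl\{\sum_ae_a\phi(w_a),\sum_be_b\psi(w_b)\Bigr\}
=d\sum_{a,b}e_ae_b\frac{\phi(w_a)\psi(w_b)-\phi(w_b)\psi(w_a)}{w_b-w_a},\]
where the terms with $a=b$ are read as limits. For $\phi(w)=1/(s-w)$ and $\psi(w)=1/(t-w)$, the right side is
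\[d\,(s-t)\Bigl(\sum_a\frac{e_a}{(s-w_a)(t-w_a)}\Bigr)^2.\]
This is \eqref{AH}. Finally,
\[\{e_a\phi(w_a),F^{(0)}\}=d\,\frac{\partial}{\partial w_a}\frac{\phi(w_a)P(w_a)}{\prod_{b\neq a}(w_a-w_b)^2}
=d\operatorname{Res}_{w_a}\frac{\phi P}{A^2}.\]
Taking $\phi(w)=1/(t-w)$ and summing over $a$ gives \eqref{EF}.
\end{proof}

In particular, the space $\mathbb A^{2v}$ of pairs $(A,B)$ is Poisson, and $\M\to\mathbb A^{2v}$ is a Poisson map.

\begin{lemma}\label{toda}
There are generators $x_1,\dots,x_v,\eta_1,\dots,\eta_v$ of the field $\C(\mathbb A^{2v})$ such that
\begin{itemize}
\item $\{\eta_k,x_k\}=d$, and all other pairs commute;
\item the coefficients of $A$ and $B$ lie in $\C[x_1^{\pm1},\dots,x_v^{\pm1},\eta_1,\dots,\eta_v]$;
\item $\det(E^{(r+s)})_{0\leq r,s<k}=x_1\cdots x_k$ for $1\leq k\leq v$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $x=E^{(0)}$, the coefficient of $t^{v-1}$ in $B$. Where $x\neq0$, division with remainder gives
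\[B=xA^\sharp,\qquad A=(t+x\eta)A^\sharp-B^\sharp/x,\]
with $A^\sharp$ monic of degree $v-1$ and $\deg B^\sharp<v-1$. This identifies $\{x\neq0\}$ with $\C^\times\times\C\times\mathbb A^{2v-2}$. Put $E^\sharp=B^\sharp/A^\sharp$, $\xi=1/x$ and $N=-E^\sharp/x^2$. Then $1/E=\xi t+\eta+N$.

The function $1/E$ also satisfies \eqref{AH}, so
\[\Bigl\{\frac1{E(s)},\frac1{E(t)}\Bigr\}=d\,\xi^2(s-t)+2d\,\xi\,(N(s)-N(t))+d\,\frac{(N(s)-N(t))^2}{s-t}.\]
Expand both sides at $s=t=\infty$. The last term contains only monomials of negative degree in both variables. Comparing coefficients, we find that $N$ satisfies \eqref{AH} and that
\[\{\xi,\eta\}=d\,\xi^2,\qquad\{\xi,N\}=0,\qquad\{\eta,N\}=-2d\,\xi N.\]
Hence $\{\eta,x\}=d$, both $x$ and $\eta$ commute with $E^\sharp$, and $E^\sharp$ satisfies \eqref{AH}. Set $(x_1,\eta_1)=(x,\eta)$ and repeat with $E^\sharp$. This proves the first two statements.

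The procedure expands $E$ as a Jacobi continued fraction with partial denominators $t+x_k\eta_k$ and partial numerators $b_0=x_1$, $b_k=x_{k+1}/x_k$. The Hankel determinant of size $k$ of such a fraction is $b_0^kb_1^{k-1}\cdots b_{k-1}$ (see \cite[Theorem~11]{Kr99}). This equals $x_1\cdots x_k$.
\end{proof}

\begin{remark}
Each step is a symplectic reduction by $\Ga$ with moment map $x$, and $\{x=1,\ \eta=0\}$ is a slice for it. The corresponding step for generalized slices is the main geometric result of \cite{KPW22}.
\end{remark}

\section{Additive Group Actions on Coulomb Branches}\label{actions}

A regular function $f$ on an affine Poisson variety $X$ is \defn{locally nilpotent} if the derivation $\{f,\cdot\}$ of $\C[X]$ is locally nilpotent. Its \defn{flow} is then a $\Ga$-action by Poisson automorphisms. Let $\Ham(X)$ be the group generated by all such flows.

We use two facts from \cite[\S1]{AFKKZ13} about a group generated by $\Ga$-actions. Its orbits are smooth, irreducible and locally closed. The tangent spaces to its orbits are spanned by the velocity vectors of the conjugates of the generating actions.

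\begin{definition}
For $1\leq k\leq v_i$, the \defn{Hankel determinants} are
\[\Delta^+_{i,k}=\det(E_i^{(r+s)})_{0\leq r,s<k},\qquad \Delta^-_{i,k}=\det(F_i^{(r+s)})_{0\leq r,s<k}.\]
We also put $\Delta^\pm_{i,0}=1$ and $\delta=\prod_i\Delta^+_{i,v_i}$.
\end{definition}

The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\Delta^+_{i,k}=\sum_{|S|=k}\varepsilon_S,\qquad
\varepsilon_S=\prod_{a\in S}e_{i,a}\prod_{a,b\in S,\ a<b}(w_{i,a}-w_{i,b})^2,
\end{equation}
where $S\subset\{1,\dots,v_i\}$. In particular
\begin{equation}\label{top}
\Delta^+_{i,v_i}=\pm\prod_aB_i(w_{i,a}),\qquad \Delta^+_{i,v_i}\Delta^-_{i,v_i}=\prod_aP_i(w_{i,a}).
\end{equation}

\begin{theorem}\label{nilpotent}
The functions $\Delta^\pm_{i,k}$ are locally nilpotent on $\M$.
\end{theorem}
\begin{proof}
By Remark~\ref{symmetry} it suffices to treat $\Delta^+_{i,k}$. Let $K'$ be the field generated by the $w_{j,b}$ and $f_{j,b}$ with $j\neq i$. By \eqref{rel1}--\eqref{rel3} it is a Poisson subfield that commutes with all $w_{i,a}$ and $e_{i,a}$. With the coordinates of Lemma~\ref{toda} at the vertex $i$, form the Poisson algebra
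\[R=K'[x_1^{\pm1},\dots,x_{v_i}^{\pm1},\eta_1,\dots,\eta_{v_i}].\]
Bracketing with $\Delta^+_{i,k}=x_1\cdots x_k$ kills $K'[x^{\pm1}]$ and sends each $\eta_l$ into that ring. So it is locally nilpotent on $R$. It remains to show that $\C[\M]\subset R$.

The coefficients of $A_i$, $B_i$ and $P_i$ lie in $R$. By \eqref{top} the resultant of $A_i$ and $B_i$ is invertible in $R$. So $B_i$ has an inverse $\tilde B\in R[t]$ modulo $A_i$. We have
\begin{equation}\label{rewrite}
e_{i,a}=\frac{B_i(w_{i,a})}{A_i'(w_{i,a})},\quad
f_{i,a}=\frac{P_i(w_{i,a})\tilde B(w_{i,a})}{A_i'(w_{i,a})},\quad
e_{j,b}\in K'\cdot P_j(w_{j,b})\quad(j\neq i).
\end{equation}
Here $P_j(w_{j,b})$ is a symmetric polynomial in the $w_{i,a}$ over $K'$, so it lies in $R$. Also $C_i$ is the remainder of $P_i\tilde B$ modulo $A_i$. Hence $R$ contains $\sigma_{j,m}$, $E_j^{(r)}$ and $F_j^{(r)}$ for every $j\in I$. This finishes the proof for slices.

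For a quiver gauge theory, consider a monopole operator. Fix the part of $S$ away from $i$, and sum over its part $S_i$ at $i$. Substitute \eqref{rewrite}. The denominators of $c_S$ involving the vertex $i$ cancel against the factors $P_j(w_{j,b})$ in $e_S$, and against the factors $P_i(w_{i,a})$ in $f_S$. The sum therefore has the form
\[\sum_{S_i}\frac{g_{S_i}(w_{i,1},\dots,w_{i,v_i})}{\prod_{a\in S_i,\ b\notin S_i}(w_{i,a}-w_{i,b})},\]
where the $g_{S_i}$ form an $\mathfrak S_{v_i}$-equivariant family of polynomials with coefficients in $R$. Such a sum is an alternating polynomial divided by the Vandermonde determinant. So it is a symmetric polynomial, and it lies in $R$.
\end{proof}

\begin{definition}
The \defn{Hankel group} $\Gamma\subset\Ham(\M)$ is generated by the flows of the $2n$ functions $\Delta^\pm_{i,k}$, $1\leq k\leq v_i$.
\end{definition}

\begin{example}
For a single vertex with $v=d=1$, the variety $\M$ is the surface $ef=p(w)$. The Hankel determinants are $e$ and $f$. The flow of $e$ fixes $e$ and sends $w$ to $w+se$. If $p=1$, then $\M=\C^\times\times\C$ and the orbits of $\Gamma$ are lines.
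\end{example}

On degenerate points the flows have a simple form.

\begin{lemma}\label{translate}
Suppose that at a point of $\M$ we have $A_i=QD$ and $B_i=bD$, where $Q$ is monic of degree $k\geq1$. Let $c$ be the value of $d_i\Delta^+_{i,k}$ at this point. The time $s$ flow of $\Delta^+_{i,k}$ replaces $(A_i,B_i)$ by
\[\bigl(Q(t-cs)D(t),\ b(t-cs)D(t)\bigr),\]
and it does not change $A_j$ for $j\neq i$.
\end{lemma}
\begin{proof}
The last statement follows from \eqref{rel2}. The first concerns the flow on $\mathbb A^{2v_i}$, and it is a polynomial identity in $s$ and the coefficients of $Q,b,D$. So we may assume that $A_i$ has simple roots and that $s$ is small. Drop the index $i$. Then $(w_a,e_a)$ are local coordinates, numbered so that $w_1,\dots,w_k$ are the roots of $Q$. Thus $e_a=0$ for $a>k$.

For $a\in S$, formulas \eqref{rel1} and \eqref{rel3} give $\{\varepsilon_S,w_a\}=d\,\varepsilon_S$ and
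\[\{\varepsilon_S,e_a\}=\varepsilon_Se_a\sum_{b\in S\setminus\{a\}}\Bigl(\frac{2d}{w_a-w_b}-\frac{2d}{w_a-w_b}\Bigr)=0.\]
For $a\notin S$ we have $\{\varepsilon_S,w_a\}=0$, and $\{\varepsilon_S,e_a\}$ is a regular multiple of $\varepsilon_Se_a$. Where $e_{k+1}=\dots=e_v=0$, only $S=\{1,\dots,k\}$ contributes to \eqref{CB}. The Hamiltonian vector field there is $d\,\Delta^+_k\sum_{a\leq k}\partial/\partial w_a$. Since $\Delta_k^+$ is constant along its own flow, the formula follows.
\end{proof}

The framing enters through the next proposition.

\begin{proposition}\label{generate}
Suppose that the datum is framed. Let $\mathcal B$ be the Poisson algebra generated by the Hankel determinants. Then $\mathcal B[\delta^{-1}]$ contains all $\sigma_{i,m}$ and all $E_i^{(r)}$.
\end{proposition}
\begin{proof}
All indices below lie in the support. The derivation $(d_i\Delta^+_{i,v_i})^{-1}\{\Delta^+_{i,v_i},\cdot\}$ preserves $\mathcal B[\delta^{-1}]$ and acts on $\C[w]$ as $\sum_a\partial/\partial w_{i,a}$. Apply it repeatedly to the second identity in \eqref{top}. We find that the polynomial
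\[\prod_aP_i(w_{i,a}+s),\]
which is monic in $s$, has coefficients in $\mathcal B[\delta^{-1}]$. So the power sums of its roots lie in $\mathcal B[\delta^{-1}]$. The $m$-th power sum is
\[\sum_a\sum_{P_i(z)=0}(z-w_{i,a})^m=v_i\sum_{j\neq i}n_{ij}\sigma_{j,m}+(-1)^m(\deg P_i)\,\sigma_{i,m}+\cdots,\]
where the omitted terms form a polynomial in the $\sigma_{j,l}$ with $l<m$.

We claim that the displayed linear forms in the $\sigma_{j,m}$ are independent. Suppose that they all vanish at a nonzero vector $\sigma_{j,m}=v_j\theta_j$. Then
\[\Bigl(\ell_i+\sum_{j\neq i}n_{ij}v_j\Bigr)|\theta_i|\leq\sum_{j\neq i}n_{ij}v_j|\theta_j|.\]
If $|\theta_i|$ is maximal, this forces $\ell_i=0$ and $|\theta_j|=|\theta_i|$ for every neighbour $j$. Hence $\ell$ vanishes on a whole component, which is a contradiction.

By induction on $m$, all $\sigma_{i,m}$ lie in $\mathcal B[\delta^{-1}]$. Since $E_i^{(0)}=\Delta^+_{i,1}$, formula \eqref{Esigma} gives the $E_i^{(r)}$.
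\end{proof}

\section{Orbits of the Hankel Group}\label{orbits}

\subsection{Invariant subvarieties}

Let $D=(D_i)$ be a tuple of monic polynomials with $\deg D_i\leq v_i$. Put
\[P_i[D](t)=p_i(t)\prod_{j\neq i}\ \prod_{D_j(z)=0}q_{ij}(t-z),\]
where roots are counted with multiplicity. We call $D$ \defn{dominant} if $D_i^2$ divides $P_i[D]$ for all $i$, and \defn{trivial} if all $D_i=1$. The denominator of a rational function will always mean its monic denominator in lowest terms.

\begin{proposition}\label{invariant}
Let $Y\subset\M$ be an irreducible closed subvariety stable under $\Gamma$. On a dense open subset $Y^\circ\subset Y$ there are factorizations $A_i=Q_iD_i$ into monic polynomials with regular coefficients such that, at every point of $Y^\circ$,
\begin{enumerate}
\item $Q_i$ is the denominator of both $E_i$ and $F_i$;
\item $Q_i$ is coprime to $P_i$ and to every $D_j$;
\item the tuple $D$ is dominant.
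\end{enumerate}
If the datum is framed and $D$ is trivial, then $Y=\M$.
\end{proposition}
\begin{proof}
By Kronecker's theorem on Hankel matrices, the degree of the denominator of $E_i$ at a point is the largest $k$ with $\Delta^+_{i,k}\neq0$. Let $k_i^+$ be its maximum on $Y$, and define $k_i^-$ in the same way for $F_i$. On the open subset of $Y$ where $\Delta^+_{i,k_i^+}\neq0$, let $Q_i$ be the denominator of $E_i$. Its coefficients solve a linear system with this determinant, so they are regular. Put $D_i=A_i/Q_i$.

Suppose that $k_i^+>0$. By Lemma~\ref{translate}, the flow of $\Delta^+_{i,k_i^+}$ translates the roots of $Q_i$ at nonzero speed. It fixes the polynomial $D_iP_i\prod_{j\neq i}A_j$, and it preserves $Y$. So $Q_i$ is coprime to this polynomial on a nonempty open subset of $Y$. Intersecting these subsets over all $i$ gives (2).

By (2) and \eqref{BC}, the polynomial $C_i$ is coprime to $Q_i$. So $Q_i$ divides the denominator of $F_i$, and $k_i^-\geq k_i^+$. Remark~\ref{symmetry} gives the opposite inequality. This proves (1).

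The Hamiltonian vector field of $F_i^{(0)}$ is tangent to $Y$. On $Y^\circ$ the function $E_i$ is a polynomial divided by $Q_i$. So its derivative along this field has poles only at roots of $Q_i$. By \eqref{EF} the same holds for $P_i/A_i^2$. Hence $D_i^2$ divides $P_i$. Now
\[P_i=P_i[D]\cdot\prod_{j\neq i}\ \prod_{Q_j(z)=0}q_{ij}(t-z).\]
Suppose that a root $w$ of $D_i$ satisfied $q_{ij}(w-z)=0$ for a root $z$ of $Q_j$. Then $q_{ji}(z-w)=0$, so $P_j(z)=0$, contrary to (2). Therefore $D_i^2$ divides $P_i[D]$, which is (3).

Finally, suppose that the datum is framed and $D$ is trivial. Then $\delta\neq0$ on $Y^\circ$. Consider the functions in $\C[\M][\delta^{-1}]$ whose Hamiltonian vector fields preserve the ideal of $Y$. They form a Poisson subalgebra containing the Hankel determinants and $\delta^{-1}$. By Proposition~\ref{generate} it contains the $2n$ functions
\[\sigma_{i,r+1},\quad E_i^{(r)}\qquad(0\leq r<v_i).\]
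Their matrix of brackets has the form $\left(\begin{smallmatrix}0&-H^T\\H&*\end{smallmatrix}\right)$. By \eqref{Esigma}, $\det H$ is a nonzero constant times $\delta$. So at a smooth point of $Y^\circ$ their vector fields give $2n$ independent tangent vectors to $Y$. Hence $Y=\M$.
\end{proof}

Let $Z\subset\M$ be the set of points at which some nontrivial dominant tuple $D$ satisfies $D_i\mid A_i,B_i,C_i$ for all $i$. It is closed, because the space of monic divisors of the $A_i$ is finite over $\M$ and the remaining conditions are closed. It is a proper subset, because $\delta$ vanishes on it.

\begin{corollary}\label{openorbit}
If the datum is framed, then $\Gamma$ has an open orbit, and this orbit contains $\M\setminus Z$.
\end{corollary}
\begin{proof}
Let $x\notin Z$ and apply Proposition~\ref{invariant} to $Y=\overline{\Gamma x}$. If $D$ were nontrivial, then $Y^\circ$, and hence $Y$, would lie in $Z$. So $Y=\M$, and $\Gamma x$ is open. Any two open orbits meet.
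\end{proof}

\subsection{Orbits on generalized slices}

\begin{theorem}\label{slices}
The group $\Gamma$ preserves every stratum of $\oW^{\ula}_\mu$. A nonempty stratum $\W^{\unu}_\mu$ is a single orbit if and only if the datum of $\oW^{\unu}_\mu$ is framed.
\end{theorem}
\begin{proof}
Each $\oW^{\unu}_\mu$ is a Poisson subvariety, so it is stable under $\Gamma$, and hence so are the strata. By Proposition~\ref{knownS}(2), the Hankel determinants come from functions on $\W_\mu$, up to nonzero constants. On $\oW^{\unu}_\mu$ they restrict to the Hankel determinants of that slice, or to zero when their size is too large. So we may assume that $\unu=\ula$.

An invertible function is constant on every $\Ga$-orbit. By Lemma~\ref{unit}, the open stratum is therefore not an orbit when the datum is not framed.

Suppose that the datum is framed. Take $x\in\W^{\ula}_\mu$ and apply Proposition~\ref{invariant} to $Y=\overline{\Gamma x}$. We may assume that $Y^\circ\subset\W^{\ula}_\mu$. It suffices to show that $D$ is trivial, since then every orbit in the open stratum is open.

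We first claim that at a point $g=uhu_-$ of $Y^\circ$, the factors $u$ and $u_-$ have poles only at roots of $\prod_iQ_i$. Identify $U$ with the open cell of $G/TU_-$. Let $\partial_j$ be the vector field on it given by a root vector of $-\alpha_j$. These fields vanish at the base point. The cotangent space there is isomorphic to $\operatorname{Lie}U_-$ as a module over $\operatorname{Lie}U_-$, and the differentials of the $\psi_i$ correspond to the simple root vectors. Hence the differentials of the functions
\[\psi=\partial_{j_1}\cdots\partial_{j_r}\psi_i\qquad(r\geq0)\]
span the cotangent space. These functions are homogeneous for $T$, so they generate $\C[U]$ by the graded Nakayama lemma.

By Proposition~\ref{knownS}(3), $\psi(u(t))$ is a constant multiple of
\[\{E^{(0)}_{j_1},\dots\{E^{(0)}_{j_r},E_i(t)\}\dots\}.\]
This is an iterated derivative of $E_i$ along vector fields tangent to $Y$. So on $Y^\circ$ it has poles only at roots of $Q_i$. This proves the claim for $u$. The same argument with the $F_i$ proves it for $u_-$.

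Now suppose that at $g$ some $D_i$ has a root $z$. By Proposition~\ref{invariant}(2), $z$ is not a root of any $Q_j$. So $u$ and $u_-$ are regular at $z$, and $g$ has the same type at $z$ as $h$. Since $\alpha_j(h)=P_j/A_j^2$, the order of $h$ at $z$ is the coweight
\[\nu=\lambda_z-\sum_j(\ord_zD_j)\,\alpha_j^\vee\neq\lambda_z.\]
It is dominant, because $D_j^2$ divides $P_j$ for every $j$. Thus $g$ has type $\nu$ at $z$. This contradicts $g\in\W^{\ula}_\mu$.
\end{proof}

\begin{corollary}\label{dominant}
If $\mu$ is dominant, then the orbits of $\Gamma$ on $\oW^{\ula}_\mu$ are exactly the symplectic leaves.
\end{corollary}
\begin{proof}
Take the datum of the closure of any stratum. Suppose that $\ell$ vanishes on a component $J$ of its support, and put $\beta=\sum_{i\in J}v_i\alpha_i^\vee$. Then $\langle\beta,\alpha_j\rangle=-\langle\mu,\alpha_j\rangle\leq0$ for all $j\in J$. This is impossible for a Cartan matrix of finite type. So every stratum is an orbit. Being a Poisson subvariety on which Hamiltonian flows act transitively, it is a leaf.
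\end{proof}

This proves Theorem~\ref{main1}.

\subsection{Flexibility and its consequences}

\begin{theorem}\label{quivers}
Let $\M$ be the Coulomb branch of a quiver without loops, with a framed datum. The following are equivalent.
\begin{enumerate}
\item $\M$ is smooth.
\item Every dominant tuple is trivial.
\item $\Gamma$ acts transitively on $\M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{singular} in Appendix~\ref{appsmooth} shows that (1) implies (2). If (2) holds, then $Z$ is empty, and Corollary~\ref{openorbit} gives (3). Orbits are smooth, so (3) implies (1).
\end{proof}

\begin{example}
Take a cyclic quiver with at least two vertices and generic masses. Join a root $z$ of $D_i$ to a root $z'$ of $D_j$ when $q_{ij}(z-z')=0$. The distinct roots then form chains, and each chain meets at most one framing mass. Along a chain, the orders of the functions $P_i[D]/D_i^2$ add up to at most $1-\beta-\beta'<0$, where $\beta$ and $\beta'$ are the multiplicities at its two ends. So every dominant tuple is trivial. When the datum is framed, the corresponding affine bow variety is a single orbit of $\Gamma$.
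\end{example}

\begin{theorem}\label{flexible}
Let $\M$ be a generalized slice or a smooth Coulomb branch of a quiver without loops. The following are equivalent.
\begin{enumerate}
\item The datum is framed.
\item $\Gamma$ acts transitively on the smooth locus.
\item $\M$ is flexible.
\item Every invertible regular function on $\M$ is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems~\ref{slices} and~\ref{quivers} show that (1) implies (2). The description of tangent spaces to orbits shows that (2) implies (3). An invertible function is constant on $\Ga$-orbits, so (3) implies (4). Lemma~\ref{unit} shows that (4) implies (1).
\end{proof}

\begin{corollary}\label{consequences}
Let $\M$ be any generalized slice or quiver Coulomb branch as in \S~\ref{definition}, with a framed datum. Let $O$ be the open orbit of $\Ham(\M)$. In the cases of Theorem~\ref{flexible}, $O$ is the smooth locus.
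\begin{enumerate}
\item $\Ham(\M)$ acts $m$-transitively on $O$ for every $m$.
\item Every point of $O$ has a Zariski neighbourhood that is isomorphic, as a symplectic variety, to an open subset of $T^*\C^n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $f$ and $g$ be locally nilpotent. The translates of $g$ under the flow of $f$ are locally nilpotent and depend polynomially on time. So $\{f,g\}$ is a linear combination of locally nilpotent functions. The algebra generated by all locally nilpotent functions is therefore Poisson, and it contains $\mathcal B$. By Proposition~\ref{generate}, its field of fractions is $K^{\mathfrak S}=\C(\M)$. Now (1) follows from Proposition~\ref{infinite} in Appendix~\ref{apptrans}.

For (2), apply Lemma~\ref{toda} at each vertex to the datum with the same $d_i,v_i$ and with all $p_i=q_{ij}=1$. Different vertices then commute. So the functions $x_{i,k}$ and $\eta_{i,k}/d_i$ are Darboux coordinates generating $K^{\mathfrak S}$. They give the required chart on some nonempty open subset of $O$, and its translates cover $O$.
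\end{proof}

In particular, $O$ is uniformly rational. So Gromov's question whether smooth rational varieties are uniformly rational (\cite{Gr89}, see also \cite{BB14}) has a positive answer for these varieties.

\begin{example}
Let $\mu=(\mu_1,\dots,\mu_m)$ be a composition of $N$. Let $S_\mu\subset\mathfrak{gl}_N$ consist of the matrices with companion blocks of sizes $\mu_i$ on the diagonal, blocks supported in their first row above the diagonal, and blocks supported in their last column below it. Ji \cite[Appendix B]{Ji23} extends the Mirkovi\'c--Vybornov isomorphism to all such $\mu$. It identifies $S_\mu$ with the polynomial matrices in $\W_\mu$ for $GL_m$, and it matches Jordan types with types in the sense of \S~\ref{definition}.

Consequently, for a conjugacy class $\mathcal O\subset\mathfrak{gl}_N$ meeting $S_\mu$, the variety $\overline{\mathcal O}\cap S_\mu$ is a generalized slice. If $\nu_1\geq\dots\geq\nu_m\geq0$ are the degrees of the invariant factors of $\mathcal O$, its datum has
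\[v_i=\sum_{k\leq i}(\nu_k-\mu_k),\qquad \ell_i=\nu_i-\nu_{i+1}.\]
So it is flexible exactly when every maximal interval on which $v_i>0$ contains an $i$ with $\nu_i>\nu_{i+1}$. This always holds when $\mu$ is a partition.
\end{example}

\begin{remark}
Theorem~\ref{main1} does not extend to arbitrary gauge groups. The Coulomb branch of $SL_2$ with four copies of the standard representation is the Kleinian singularity $D_4$ \cite[\S6]{BFN18}. It has no nontrivial $\Ga$-action, since a normal affine surface with such an action has only cyclic quotient singularities \cite{Mi81}.

For a singular Coulomb branch of a non-Dynkin quiver with a framed datum, we do not know whether the open orbit is always the whole smooth locus. By Corollary~\ref{openorbit}, it would suffice to show that every point of $Z$ is singular.
\end{remark}

\appendix

\section{Infinite transitivity}\label{apptrans}

By \cite[Theorem~0.1]{AFKKZ13}, the group generated by all $\Ga$-actions on a flexible variety of dimension at least two is infinitely transitive on the smooth locus. That proof multiplies vector fields by invariant functions, which need not preserve the Hamiltonian property. We adapt the idea by using only polynomials in commuting Hamiltonians.

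\begin{proposition}\label{infinite}
Let $X$ be an irreducible affine Poisson variety. Suppose that $\Ham(X)$ has an open orbit $O$ and that the locally nilpotent functions generate $\C(X)$. Then $\Ham(X)$ acts $m$-transitively on $O$ for every $m$.
\end{proposition}
\begin{proof}
We may assume that $\dim X>0$. Write $V_f$ for the Hamiltonian vector field of $f$. If $f$ and $g$ are locally nilpotent and $\{f,g\}=0$, then every polynomial $\phi(f,g)$ is locally nilpotent. Indeed, its field $\phi_fV_f+\phi_gV_g$ is a sum of two commuting locally nilpotent derivations.

Choose nonconstant locally nilpotent functions $g_1,\dots,g_N$ whose fields span the tangent space at a general point of $O$. Let $\Omega$ be an orbit in the variety of $m$-tuples of distinct points of $O$. That variety is irreducible, so it suffices to prove that $\Omega$ is open. By symmetry, it suffices to prove that
\begin{equation}\label{vector}
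(V_{g_l}(x_1),0,\dots,0)
\end{equation}
is tangent to $\Omega$ at a general point $(x_1,\dots,x_m)$, for every $l$. Recall that $\Omega$ is irreducible, and note that it maps onto each factor $O$.

If a locally nilpotent $f$ satisfies $f(x_1)\neq f(x_k)$ for all $k>1$, then $(V_f(x_1),0,\dots,0)$ is tangent to $\Omega$. To see this, use the flow of $\phi(f)$, where $\phi'(f(x_1))=1$ and $\phi'(f(x_k))=0$ for $k>1$.

Let $m=2$. The locally nilpotent functions separate the points of a dense open subset of $X$. So there is a locally nilpotent $f$ with $f(x_1)\neq f(x_2)$ at a general point of $\Omega$. Let $g=g_l$. If $g(x_1)\neq g(x_2)$ at a general point, then \eqref{vector} is tangent by the previous paragraph.

Otherwise $g(x_1)=g(x_2)$ on all of $\Omega$. Differentiating this identity along $(V_f(x_1),0)$ gives $\{f,g\}=0$ on a dense subset of $X$, and hence on $X$. So, for a fixed general point of $\Omega$, the function
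\[(f-f(x_2))(g-g(x_2))\]
is locally nilpotent. Its field vanishes at $x_2$ and equals $(f(x_1)-f(x_2))V_g(x_1)$ at $x_1$. Again \eqref{vector} is tangent. This proves $2$-transitivity.

For general $m$, it follows that $\Omega$ maps onto the variety of distinct pairs in any two factors. So each $g_l$ takes $m$ distinct values at a general point of $\Omega$, and \eqref{vector} is tangent.
\end{proof}

\section{Singularities from dominant tuples}\label{appsmooth}

We use two known facts about a quiver Coulomb branch $\M$.
\begin{itemize}
\item When all masses are zero, the Poisson structure is nondegenerate at every smooth point \cite[Proposition~6.15]{BFN18}.
\item Fix values of the polynomials $A_i$. The \defn{local quiver} has a vertex $(i,z)$ for each distinct root $z$ of $A_i$, with dimension $\ord_zA_i$ and framing $\ord_zp_i$. For $i\neq j$ it has $\ord_{z-z'}q_{ij}$ edges between $(i,z)$ and $(j,z')$, and all its masses are zero. Along the fibre over $(A_i)$, the variety $\M$ is \'etale locally isomorphic to the Coulomb branch of the local quiver along its fibre $w=0$. This is the localization theorem of \cite[\S5]{BFN18}; see also \cite{We22}.
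\end{itemize}

\begin{proposition}\label{singular}
If there is a nontrivial dominant tuple, then $\M$ is singular.
\end{proposition}
\begin{proof}
Call a tuple $D$ \defn{free} if $D_i^2$ divides $P_i[D]/p_i$ for all $i$. A free tuple is dominant, and it stays free when all its roots are translated by the same number. Choose $D$ as follows.
\begin{enumerate}
\item If a nontrivial free tuple exists, take one of least total degree. Translate it so that each $D_i$ is coprime to $p_i$.
\item Otherwise take any nontrivial dominant tuple.
\end{enumerate}
Complete each $D_i$ to a polynomial $A_i$ of degree $v_i$ by adding general roots. Each added root contributes a factor $\C^\times\times\C$ to the local Coulomb branch. Let $\M'$ be the remaining factor. We will find a singular point in its fibre $w=0$.

Write $\gamma$ for the dimension vector of $\M'$ and $\epsilon_k$ for the basis vector of a vertex $k$. Let $(\cdot,\cdot)$ be the symmetric Cartan form of its quiver, so that $(\epsilon_k,\epsilon_k)=2$. For $k=(i,z)$ put
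\[m_k=\ord_zp_i-(\gamma,\epsilon_k)=\ord_z\bigl(P_i[D]/D_i^2\bigr)\geq0.\]
Give the variables $w_{k,a}$ degree $1$, and give $e_{k,a}$ and $f_{k,a}$ degree $1+m_k/2$. This is consistent with \eqref{rel1}, and the bracket has degree $-1$. For $S$ of type $\beta$, both $e_S$ and $f_S$ have degree $\kappa(\beta)/2$, where
\[\kappa(\beta)=\sum_km_k\beta_k+(\beta,\beta).\]

Suppose that $0<\beta\leq\gamma$ is minimal with $\kappa(\beta)\leq1$. It is not one of the $\epsilon_k$, since $\kappa(\epsilon_k)=m_k+2$. So whenever $\beta_k>0$, minimality gives
\[2\leq\kappa(\beta-\epsilon_k)=\kappa(\beta)-m_k-2(\beta,\epsilon_k)+2.\]
Hence $(\beta,\epsilon_k)\leq0$. This says that the polynomials $\prod_z(t-z)^{\beta_{(i,z)}}$ form a nontrivial free tuple. So we are in case (1), and $\beta=\gamma$.

In case (2), Proposition~\ref{knownQ} therefore shows that $\C[\M']$ is generated by homogeneous elements of degree at least $1$. In case (1) the framing of $\M'$ is zero, so $\kappa(\gamma)=0$. The only further generators needed are then $e_S$ and $f_S=\pm e_S^{-1}$, for the unique $S$ of type $\gamma$.

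In both cases the grading is nonnegative. So there is a point $x$ at which all elements of positive degree vanish, and it lies over $w=0$. The bracket of two generators of degree at least $1$ has degree at least $1$, so it vanishes at $x$. Thus the Poisson structure has rank $0$ at $x$ in case (2), and rank at most $2$ in case (1). In case (2), $\dim\M'\geq2$. In case (1), $\dim\M'\geq4$, because a nontrivial free tuple involves at least two vertices. So the Poisson structure is degenerate at $x$, and $x$ is singular.
\end{proof}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ13} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg. Flexible varieties and automorphism groups. \emph{Duke Math. J.} 162, 2013.

\bibitem[AH88]{AH88} M. Atiyah, N. Hitchin. \emph{The Geometry and Dynamics of Magnetic Monopoles}. Princeton University Press, 1988.

\bibitem[BB14]{BB14} F. Bogomolov, C. B\"ohning. On uniformly rational varieties. \emph{Amer. Math. Soc. Transl. Ser. 2} 234, 2014.

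\bibitem[BEE16]{BEE16} Yu. Berest, A. Eshmatov, F. Eshmatov. Multitransitivity of Calogero--Moser spaces. \emph{Transform. Groups} 21, 2016.

\bibitem[BF14]{BF14} A. Braverman, M. Finkelberg. Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds. \emph{J. Amer. Math. Soc.} 27, 2014.

\bibitem[BFN18]{BFN18} A. Braverman, M. Finkelberg, H. Nakajima. Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II. \emph{Adv. Theor. Math. Phys.} 22, 2018.

\bibitem[BFN19]{BFN19} A. Braverman, M. Finkelberg, H. Nakajima. Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian. With appendices by the authors and J. Kamnitzer, R. Kodera, B. Webster, A. Weekes. \emph{Adv. Theor. Math. Phys.} 23, 2019.

\bibitem[BL02]{BL02} R. Bocklandt, L. Le Bruyn. Necklace Lie algebras and noncommutative symplectic geometry. \emph{Math. Z.} 240, 2002.

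\bibitem[BP11]{BP11} R. Bielawski, V. Pidstrygach. On the symplectic structure of instanton moduli spaces. \emph{Adv. Math.} 226, 2011.

\bibitem[BW00]{BW00} Yu. Berest, G. Wilson. Automorphisms and ideals of the Weyl algebra. \emph{Math. Ann.} 318, 2000.

\bibitem[CEET22]{CEET22} X. Chen, A. Eshmatov, F. Eshmatov, A. Tikaradze. On transitive action on quiver varieties. \emph{Int. Math. Res. Not.}, 2022.

\bibitem[FG00]{FG00} L. Faybusovich, M. Gekhtman. Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices. \emph{Phys. Lett. A} 272, 2000.

\bibitem[FKPRW18]{FKPRW18} M. Finkelberg, J. Kamnitzer, K. Pham, L. Rybnikov, A. Weekes. Comultiplication for shifted Yangians and quantum open Toda lattice. \emph{Adv. Math.} 327, 2018.

\bibitem[Gi01]{Gi01} V. Ginzburg. Non-commutative symplectic geometry, quiver varieties, and operads. \emph{Math. Res. Lett.} 8, 2001.

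\bibitem[GKLO05]{GKLO05} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin. On a class of representations of the Yangian and moduli space of monopoles. \emph{Comm. Math. Phys.} 260, 2005.

\bibitem[Gr89]{Gr89} M. Gromov. Oka's principle for holomorphic sections of elliptic bundles. \emph{J. Amer. Math. Soc.} 2, 1989.

\bibitem[Ji23]{Ji23} Y. Ji. Bow varieties as symplectic reductions of $T^*(GL_n/P)$. With an appendix by M. Franz. arXiv preprint, 2023.

\bibitem[KPW22]{KPW22} J. Kamnitzer, K. Pham, A. Weekes. Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians. \emph{Adv. Math.} 399, 2022.

\bibitem[Kr99]{Kr99} C. Krattenthaler. Advanced determinant calculus. \emph{S\'em. Lothar. Combin.} 42, 1999.

\bibitem[Ku20]{Ku20} K. Kuyumzhiyan. Infinite transitivity for Calogero--Moser spaces. \emph{Proc. Amer. Math. Soc.} 148, 2020.

\bibitem[KWWY14]{KWWY14} J. Kamnitzer, B. Webster, A. Weekes, O. Yacobi. Yangians and quantizations of slices in the affine Grassmannian. \emph{Algebra Number Theory} 8, 2014.

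\bibitem[Mi81]{Mi81} M. Miyanishi. Singularities of normal affine surfaces containing cylinderlike open sets. \emph{J. Algebra} 68, 1981.

\bibitem[Mo75]{Mo75} J. Moser. Finitely many mass points on the line under the influence of an exponential potential: an integrable system. \emph{Lecture Notes in Phys.} 38, 1975.

\bibitem[MW23]{MW23} D. Muthiah, A. Weekes. Symplectic leaves for generalized affine Grassmannian slices. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56, 2023.

\bibitem[NT17]{NT17} H. Nakajima, Y. Takayama. Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$. \emph{Selecta Math.} 23, 2017.

\bibitem[NW23]{NW23} H. Nakajima, A. Weekes. Coulomb branches of quiver gauge theories with symmetrizers. \emph{J. Eur. Math. Soc.} 25, 2023.

\bibitem[We19]{We19} A. Weekes. Generators for Coulomb branches of quiver gauge theories. arXiv:1903.07734.

\bibitem[We22]{We22} A. Weekes. Quiver gauge theories and symplectic singularities. \emph{Adv. Math.} 396, 2022.

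\bibitem[Zh20]{Zh20} Y. Zhou. Note on some properties of generalized affine Grassmannian slices. arXiv:2011.04109.

\end{thebibliography}
\end{document}
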